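\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dmu}{\,{\rm d}\mu(y)}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\spt}{\operatorname{spt}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1.}\ }
\newcommand{\finish}{\hspace*{\fill}$\Box$\medskip}

\title{\bf A short proof of the Liouville-type theorems for degenerate
power law fluids in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bildhauer, Fuchs and Zhang proved that an entire steady plane flow of a
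degenerate power law fluid with exponent $1<p\le 2$ is constant if it is
bounded or grows like $|x|^\alpha$ with $\alpha<(2-p)/(6+p)$. We give a
short elementary proof, which also reaches $\alpha=(2-p)/(6+p)$. It tests
the equation once and needs neither the pressure nor any regularity theory.
The same estimates yield their theorems on finite energy and on decaying
flows.
\end{abstract}

\section{Introduction}\label{in}

Consider the steady Navier--Stokes system
\begin{equation}\label{ns}
-\Delta u+u^k\partial_k u+\nabla\pi=0,\qquad \div u=0\qquad\mbox{on }\rz^2
\end{equation}
for a velocity $u$ and a pressure $\pi$. The velocity is constant if it has
a finite Dirichlet integral (Gilbarg and Weinberger \cite{gw}) or if it is
bounded (Koch, Nadirashvili, Seregin and \v{S}ver\'ak \cite{knss}). Both
proofs exploit the scalar elliptic equation for the vorticity.

That equation is lost for a generalized Newtonian fluid, where $\Delta u$ is
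replaced by $\div[DH(\eps(u))]$, with a convex potential $H$ and the
symmetric gradient $\eps(u)$. Liouville theorems for non-degenerate
potentials were obtained by energy methods in \cite{fu}, \cite{fz},
\cite{zh}; for later work see \cite{jk}, \cite{fm}. Bildhauer, Fuchs and
Zhang \cite{bfz} treated the degenerate power law
\[
H(\eps)=|\eps|^p,\qquad 1<p<\infty ,
\]
which is our subject. As in their paper, $u\in C^1(\rz^2,\rz^2)$ always
denotes a field with $\div u=0$ and
\begin{equation}\label{weak}
\int DH(\eps(u)):\eps(\varphi)\dx+\int u^k\partial_k u\cdot\varphi\dx=0
\end{equation}
for all solenoidal $\varphi\in C_0^\infty(\rz^2,\rz^2)$. By mollification,
solenoidal fields of class $C^1_0$ are admissible too. Our main purpose is a
simple proof of the following result.

\begin{theorem}\label{t1}
Let $1<p\le2$ and assume that
\begin{equation}\label{growth}
\limsup_{|x|\to\infty}|u(x)||x|^{-\alpha}<\infty,\qquad
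\alpha:=\frac{2-p}{6+p}.
\end{equation}
Then $u$ is constant. In particular, bounded solutions are constant.
\end{theorem}

\begin{remark}
This contains both parts of Theorem 1.1 in \cite{bfz}, where for $p<2$ the
growth exponent has to be strictly smaller than $(2-p)/(6+p)$.
\end{remark}

The proof in \cite{bfz} first bounds the $p$-energy on disks, using
solutions of the divergence equation and Korn's inequality. It then imports
second derivatives from Naumann \cite{na} and an inequality involving the
pressure from Wolf \cite{wo}. Error terms are removed with an iteration
lemma of Giaquinta--Modica type.

None of these steps is needed here. We insert a single test field, built
from the mollified vorticity, into (\ref{weak}). For a suitable explicit
mollifier, the convexity of $H$ turns the result into a second order
estimate, and the existence of the derivatives comes with it. One
integration by parts and H\"older's inequality then prove Theorem \ref{t1}.

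The estimate holds for every $p>1$, whereas \cite{bfz} needs a separate
argument for $p>2$. So the other theorems of that paper follow quickly as
well. We keep their numbering.

\begin{theorem}\label{t2}
If $6/5<p\le2$ and $\int|\nabla u|^p\dx<\infty$, then $u$ is constant.
\end{theorem}

\begin{theorem}\label{t3}
If $2<p\le3$ and $\int|\nabla u|^p\dx<\infty$, then $u$ is constant.
\end{theorem}

\begin{theorem}\label{t4}
Let $p>2$. Then $u$ is constant under each of the following conditions as
$|x|\to\infty$:
\begin{enumerate}
\item[i)] $|u(x)|=O(|x|^{-(p-2)/(p+6)})$;
\item[ii)] $|u(x)|=o(|x|^{-1/3})$;
\item[iii)] $u(x)\to u_\infty$ for some vector $u_\infty\neq0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.4 of \cite{bfz} imposes decay rates on $u-u_\infty$. For
$u_\infty=0$ it is covered by i) if $p\le6$ and by ii) if $p>6$. The proof
in \cite{bfz} normalizes $u_\infty$ to zero, but (\ref{weak}) is not
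invariant under the addition of constants. We therefore treat
$u_\infty\ne0$ separately, and no rate is required in this case.
\end{remark}

\begin{cor}\label{c1}
Let $1<p<\infty$ and drop the convective term from (\ref{weak}). If
$|u(x)|=o(|x|)$ or $\int|\nabla u|^p\dx<\infty$, then $u$ is constant.
\end{cor}

The last theorem of \cite{bfz} concerns the Newtonian case only. We include
it for completeness, with a condensed version of the original proof.

\begin{theorem}\label{t5}
A solution of (\ref{ns}) with $|u(x)|=O(|x|^\beta)$ for some $\beta<1/3$ is
constant.
\end{theorem}

Several ingredients have earlier sources. Our Lemma \ref{l1} is a weighted
form of Lemmas 3.1 and 4.1 in \cite{bfz}; what differs is its proof. For
$p=2$ the test field gives the classical enstrophy identity, and the
convective term is handled by the usual Friedrichs commutator computation
(compare \cite{dl}). To our recollection, test fields in curl form are also
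used to avoid the pressure by Jin and Kang \cite{jk}, whose text we were
unable to consult. Lemma \ref{l2} is an inequality of Gagliardo--Nirenberg
type. Quadratic versions of it, and the device of first bounding the second
order energy and then using its smallness on distant annuli, occur in
\cite{fz} and \cite{fm}. Truncation along the stream function, which we use
for Theorem \ref{t4}, iii), appears in a different setting in \cite{dny}.

Section \ref{est} contains the two estimates. The proof of Theorem \ref{t1}
opens Section \ref{sub} and relies only on them and on the elementary Lemma
\ref{a1}. The rest of Section \ref{sub} and Sections \ref{sup} and
\ref{new} deal with the other statements. Standard inequalities are
recorded in the appendix.

\section{Estimates for the derivatives of the velocity}\label{est}

In this section $1<p<\infty$. We write $a^\perp=(-a^2,a^1)$,
$\nabla^\perp=(-\partial_2,\partial_1)$ and
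\[
\eps:=\eps(u),\qquad \omega:=\partial_1u^2-\partial_2u^1,\qquad
W:=|\eps|^{\frac{p-2}{2}}\eps,\qquad q:=p+2 .
\]
Integrals without a domain extend over $\rz^2$, and $B_R$ is the disk of
radius $R$ about the origin. The constants $c$ in this section depend only
on $p$ and on the exponent $m$ below. In the sense of distributions we have
\begin{equation}\label{id}
\nabla^\perp\omega=\Delta u=2\div\eps,\qquad
\partial_j\partial_ku^i=\partial_j\eps_{ik}+\partial_k\eps_{ij}
-\partial_i\eps_{jk}.
\end{equation}

\begin{lemma}\label{l1}
We have $W\in W^1_{2,\loc}$. For $m>2$ and $0\le\eta\in C^2_0(\rz^2)$,
\begin{equation}\label{cacc}
\begin{split}
\int\eta^m|\nabla W|^2\dx\le{}&
c\int\eta^{m-2}\big(|\nabla\eta|^2+\eta|\nabla^2\eta|\big)|\nabla u|^p\dx\\
&+c\int\eta^{m-1}|u\cdot\nabla\eta|\,\omega^2\dx .
\end{split}
\end{equation}
\end{lemma}

\proofof{Lemma \ref{l1}}
\emph{Step 1: the mollifier.} On the unit disk let
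\[
\rho(y):=\frac6\pi\big(|y|-1-\log|y|\big),\qquad
{\rm d}\mu(y):=\frac6\pi\,\frac{{\rm d}y}{|y|},
\]
and extend both by zero. Then $\rho\ge0$, $\int\rho\dy=1$, and $\rho$ and
$\nabla\rho$ vanish on the unit circle. The two properties that matter are
\[
|\nabla\rho|\dy\le{\rm d}\mu,\qquad \Delta\rho=\mu-\mu(B_1)\delta_0 .
\]
For a continuous function $f$ and $h>0$ put
$f_h(x):=\int f(x-hy)\rho(y)\dy$. Then $f_h\in C^1$, $f_h\to f$ locally
uniformly as $h\to0$, and
\begin{align}
|\nabla f_h(x)|&\le h^{-1}\int|f(x-hy)-f(x)|\dmu,\label{grad}\\
\Delta f_h(x)&=h^{-2}\int\big(f(x-hy)-f(x)\big)\dmu .\label{lap}
\end{align}
Abbreviate $a=\eps(x)$, $b=\eps(x-hy)$ and define
\[
d_h(x):=h^{-2}\int(|a|+|b|)^{p-2}|a-b|^2\dmu,\qquad
e_h(x):=\int(|a|+|b|)^p\dmu .
\]
Note that $e_h\to2^p\mu(B_1)|\eps|^p$ locally uniformly. From (\ref{lap})
and the convexity inequality of Lemma \ref{a1} we get
\begin{equation}\label{convex}
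d_h\le c\big[\Delta(H(\eps))_h-DH(\eps):\Delta\eps_h\big].
\end{equation}
From (\ref{grad}), Lemma \ref{a1} and the Cauchy--Schwarz inequality we get
\begin{equation}\label{cs}
|\nabla W_h|^2\le c\,d_h,\qquad
|\eps|^{p-1}|\nabla\eps_h|\le d_h^{1/2}e_h^{1/2}.
\end{equation}

\emph{Step 2: the test field.} Let $\chi:=\eta^m$ and
\[
\varphi:=\nabla^\perp(\chi\omega_h).
\]
By (\ref{id}) and (\ref{lap}), $\nabla^\perp\omega_h=\Delta u_h$ is of class
$C^1$, so $\varphi$ is admissible in (\ref{weak}). Since also
$\nabla^\perp\omega_h=2\div\eps_h$, we have
\[
\eps(\varphi)=\chi\Delta\eps_h+E_h,\qquad
|E_h|\le c|\nabla\chi||\nabla\eps_h|+c|\nabla^2\chi||\omega_h| .
\]
Multiply (\ref{convex}) by $\chi$, integrate and use (\ref{weak}). With
$I_h:=\int u^k\partial_ku\cdot\varphi\dx$ this gives
\[
\int\chi d_h\dx\le
c\bigg[\int(H(\eps))_h\Delta\chi\dx+\int DH(\eps):E_h\dx+I_h\bigg].
\]
By (\ref{cs}) and Young's inequality, the part of $DH(\eps):E_h$ containing
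$\nabla\eps_h$ contributes at most
$\frac12\chi d_h+c\eta^{m-2}|\nabla\eta|^2e_h$ to the integrand on the
right. We absorb the first of these terms and obtain
\begin{equation}\label{limsup}
\begin{split}
\limsup_{h\to0}\int\chi d_h\dx\le{}&
c\int\big(\eta^{m-2}|\nabla\eta|^2+|\nabla^2\chi|\big)|\nabla u|^p\dx\\
&+c\limsup_{h\to0}|I_h| .
\end{split}
\end{equation}

\emph{Step 3: the convective term.} Since
$u^k\partial_ku=\frac12\nabla|u|^2+\omega u^\perp$, we have, with
$v:=\chi u\in C^1_0$,
\[
I_h=\int\omega\,u\cdot\nabla(\chi\omega_h)\dx
=\int\omega\omega_h\div v\dx+\int\omega\,v\cdot\nabla\omega_h\dx .
\]
Write out $\nabla\omega_h$ in the last integral and average the result with
its image under the substitution $(x,y)\mapsto(x-hy,-y)$. As $\nabla\rho$ is
odd, that integral equals
\[
\frac12\iint\omega(x)\,\omega(x-hy)\,\frac{v(x)-v(x-hy)}{h}
\cdot\nabla\rho(y)\dy\dx .
\]
Because $\int y_j\partial_i\rho\dy=-\delta_{ij}$, it converges to
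$-\frac12\int\omega^2\div v\dx$. Hence
\[
I_h\to\frac12\int\omega^2\,u\cdot\nabla\chi\dx .
\]
Now (\ref{cs}) and (\ref{limsup}) bound $\limsup\int\chi|\nabla W_h|^2\dx$
by the right-hand side of (\ref{cacc}). Since $\eta$ is arbitrary and
$W_h\to W$ locally uniformly, $W$ belongs to $W^1_{2,\loc}$, and
(\ref{cacc}) follows by weak lower semicontinuity. \finish

If $p\le2$, then $\eps=|W|^{2/p-1}W$ is a $C^1$-function of $W$. The chain
rule and (\ref{id}) then show that $u\in W^2_{2,\loc}$ and
\begin{equation}\label{second}
|\nabla^2u|\le c|\nabla u|^{1-\frac p2}|\nabla W|\qquad(p\le2).
\end{equation}

\begin{lemma}\label{l2}
Let $0\le\xi\in C^1_0(\rz^2)$ and suppose that $|u|\le M$ on $\spt\xi$. Then
\[
\int\xi^q|\nabla u|^q\dx\le
cM^2\int\xi^q|\nabla W|^2\dx+cM^q\int|\nabla\xi|^q\dx .
\]
\end{lemma}

\proofof{Lemma \ref{l2}}
Put $F:=\nabla u$ if $p\le2$ and $F:=\eps$ if $p>2$. In both cases
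$F:\nabla u=|F|^2$ and
\[
|\nabla(|F|^pF)|\le c|F|^{q/2}|\nabla W| ,
\]
by (\ref{second}) in the first case and by $|\eps|^p\eps=|W|^{1+2/p}W$ in
the second. Therefore
\begin{align*}
\int\xi^q|F|^q\dx&=-\int u\cdot\div\big(\xi^q|F|^pF\big)\dx\\
&\le cM\int\xi^q|F|^{q/2}|\nabla W|\dx
+cM\int(\xi|F|)^{q-1}|\nabla\xi|\dx .
\end{align*}
Young's inequality gives the claim with $F$ in place of $\nabla u$, which
settles the case $p\le2$. For $p>2$ we also apply Korn's inequality (Lemma
\ref{a2}) to $\xi u$, in the form
$\|\xi\nabla u\|_q\le c\|\xi\eps\|_q+cM\|\nabla\xi\|_q$. \finish

\begin{remark}\label{affine}
If $\nabla W=0$, then $\eps$ is constant, and $u$ is affine by (\ref{id}).
Each hypothesis in Theorems \ref{t1}--\ref{t4} and Corollary \ref{c1}
excludes non-constant affine fields. So it always suffices to prove
$\nabla W=0$.
\end{remark}

\section{The case $1<p\le2$}\label{sub}

From now on constants may depend on $u$, but not on the large radius $R$.
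Fix $\zeta_1\in C_0^\infty(B_2)$ with $0\le\zeta_1\le1$ and $\zeta_1=1$ on
$B_1$, and let
\[
\zeta(x):=\zeta_1(x/R),\qquad T_R:=B_{2R}\setminus B_R .
\]
The derivatives of $\zeta$ vanish outside $T_R$, and
$|\nabla^j\zeta|\le cR^{-j}$ for $j=1,2$.

\proofof{Theorem \ref{t1}}
The function $\xi(x):=\zeta(x)-\zeta(2x)$ satisfies $0\le\xi\le\zeta$,
vanishes on $B_{R/2}$ and equals $\zeta$ on $T_R$. By (\ref{growth}) we have
$|u|\le M:=cR^\alpha$ on $\spt\xi$. Put
\[
A:=\int\zeta^q|\nabla W|^2\dx,\qquad
D:=\int\xi^q|\nabla W|^2\dx+\Big(\frac MR\Big)^p,\qquad f:=\xi|\nabla u| .
\]
Lemma \ref{l2} states that $\int f^q\dx\le cM^2D$. Lemma \ref{l1} with
$\eta=\zeta$ and $m=q$, followed by H\"older's inequality on $B_{2R}$, gives
\begin{equation}\label{main}
\begin{split}
A&\le cR^{-2}\int f^p\dx+cMR^{-1}\int f^2\dx\\
&\le c\Big(\frac MR\Big)^{2p/q}D^{p/q}
+c\big(M^{p+6}R^{p-2}\big)^{1/q}D^{2/q}.
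\end{split}
\end{equation}
By the choice of $\alpha$, the product $M^{p+6}R^{p-2}$ does not depend on
$R$, and $M/R\to0$. Thus
\begin{equation}\label{end}
A\le c\big(D^{p/q}+D^{2/q}\big).
\end{equation}
For large $R$ we have $D\le A+1$, and both exponents in (\ref{end}) are less
than $1$. So $A$ stays bounded as $R\to\infty$, that is,
$\nabla W\in L^2(\rz^2)$. Since $\xi$ vanishes on $B_{R/2}$, it follows that
$D\to0$. Now (\ref{end}) yields $A\to0$. Hence $\nabla W=0$, and $u$ is
constant by Remark \ref{affine}. \finish

\begin{remark}\label{allp}
This argument makes no use of $p\le2$. Condition (\ref{growth}) forces $u$
to be constant for every $p\in(1,\infty)$.
\end{remark}

\proofof{Corollary \ref{c1}}
Without the convective term, the last integral in (\ref{cacc}) is absent.
If the energy is finite, then $A\le cR^{-2}$. If $|u(x)|=o(|x|)$, take
$M:=\sup_{B_{2R}}|u|=o(R)$ in the preceding proof. The last term in
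(\ref{main}) is absent, so (\ref{end}) still holds and we conclude as
before. \finish

\proofof{Theorem \ref{t2}}
Let
\[
(t,\sigma,\theta):=\Big(\frac{2p}{2-p},\,0,\,\frac3p-\frac32\Big)
\ \mbox{ if }p<2,\qquad
(t,\sigma,\theta):=\Big(6,\,\frac13,\,\frac14\Big)\ \mbox{ if }p=2 .
\]
Since $p>6/5$, in both cases
\[
0<\theta<1,\qquad\frac{1+2\theta}{t}+\frac{2-2\theta}{p}=1,\qquad
\frac2t+2\theta\sigma\le\frac23 .
\]
In this proof norms are taken over $B_{2R}$. For functions $v$ with compact
support or with mean value zero, Sobolev's inequality reads
$\|v\|_t\le cR^\sigma\|\nabla v\|_p$. By Poincar\'e's inequality, the means
of $u$ over $B_r$ and $B_{2r}$ differ by at most $cr^{1-2/p}\le c$ for
$r\ge1$. Summing over dyadic radii, we conclude that
$\|u\|_t\le cR^{2/t}\log R$.

Fix $m\ge4$ with $m-1\ge m\theta$, and let
$A:=\int\zeta^m|\nabla W|^2\dx$ and $v:=\zeta^{m/2}\omega$. By
(\ref{second}), H\"older's inequality and the finiteness of the energy,
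$\|\nabla v\|_p\le c(1+A)^{1/2}$. As
$\zeta^{m-1}\omega^2\le|\omega|^{2-2\theta}|v|^{2\theta}$, Lemma \ref{l1}
gives
\[
A\le cR^{-2}+cR^{-1}\|u\|_t\|\omega\|_p^{2-2\theta}\|v\|_t^{2\theta}
\le cR^{-1/3}(\log R)(1+A)^\theta .
\]
Since $\theta<1$, this implies $A\to0$ as $R\to\infty$. \finish

\section{The case $p>2$}\label{sup}

\proofof{Theorem \ref{t3}}
Morrey's inequality shows that $|u|\le cR^{1-2/p}$ on $B_{2R}$. By Lemma
\ref{l1} and H\"older's inequality,
\[
\int_{B_R}|\nabla W|^2\dx\le
cR^{-2}+cR^{2-\frac6p}\bigg[\int_{T_R}|\nabla u|^p\dx\bigg]^{2/p}.
\]
For $p\le3$ the right-hand side tends to zero. \finish

\proofof{Theorem \ref{t4}}
Part i) is Remark \ref{allp}. For the other two parts write
$u=\nabla^\perp\psi$ with a stream function $\psi\in C^2(\rz^2)$.

\medskip
\emph{Ad} ii). Let $M:=\sup_{T_R}|u|=o(R^{-1/3})$. Normalize $\psi$ to
vanish at a point of $T_R$, so that $|\psi|\le cRM$ on $T_R$. With
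$\chi:=\zeta^{2p}$ we test (\ref{weak}) with
\[
\nabla^\perp(\chi\psi)=\chi u+w,\qquad w:=\psi\nabla^\perp\chi .
\]
The quantity $|u||\nabla\chi|+|\nabla w|$ vanishes outside $T_R$ and is at
most $c\chi^{1-1/p}M/R$. After an integration by parts the convective term
is $-\int(\frac12|u|^2u\cdot\nabla\chi+u^ku^i\partial_kw^i)\dx$. Hence
\[
\int\chi|\eps|^p\dx\le
c\,\frac MR\int_{T_R}\big(\chi|\eps|^p\big)^{1-\frac1p}\dx+cRM^3 .
\]
By Young's inequality, $\int\chi|\eps|^p\dx\le c(R^{2-p}M^p+RM^3)\to0$.
Thus $W=0$.

\medskip
\emph{Ad} iii). The field $u$ is bounded. After a rotation,
$-\partial_2\psi=u^1\ge|u_\infty|/2$ whenever $|x_2|$ exceeds some fixed
number. The set
\[
K:=\{|\psi|\le2R,\ |x_1|\le2R^p\}
\]
is therefore compact and meets each vertical line in a set of length at most
$cR$. So $|K|\le cR^{p+1}$. Choose $g\in C_0^\infty((-2,2))$ with
$0\le g\le1$ and $g=1$ on $[-1,1]$, and let
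\[
\eta:=g(\psi/R)\,g(x_1/R^p).
\]
Then $\spt\eta\subset K$, and since $u\cdot\nabla\psi=0$,
\[
|\nabla\eta|\le cR^{-1},\qquad
|\nabla^2\eta|\le c\big(R^{-2}+R^{-1}|\nabla u|\big),\qquad
|u\cdot\nabla\eta|\le cR^{-p}.
\]
Put $A:=\int\eta^q|\nabla W|^2\dx$ and $f:=\eta|\nabla u|$. For any
$\tau>0$, Lemma \ref{l1} and Young's inequality give
\[
A\le c\int_K\big(R^{-2}f^p+R^{-1}f^{p+1}+R^{-p}f^2\big)\dx
\le\tau\int f^q\dx+c(\tau)R^{-q}|K| .
\]
On the other hand, $\int f^q\dx\le cA+cR^{-q}|K|$ by Lemma \ref{l2}. Taking
$\tau$ small, we obtain $A\le cR^{-q}|K|\le c/R$. On any given disk
$\eta=1$ once $R$ is large, so $\nabla W=0$. \finish

\section{Proof of Theorem \ref{t5}}\label{new}

We follow \cite[Section 5]{bfz}. Solutions of (\ref{ns}) are smooth and
satisfy $\Delta\omega=u\cdot\nabla\omega$. We may assume $\beta\ge0$, so
that $|u|\le M:=cR^\beta$ on $B_{2R}$, with $M\ge1$. Let $k\ge2$ be even and
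$f:=\zeta|\omega|$. Multiplying
$k(k-1)\omega^{k-2}|\nabla\omega|^2=\Delta\omega^k-u\cdot\nabla\omega^k$ by
$\zeta^{k+2}$ and integrating, we find
\[
\int\zeta^{k+2}\omega^{k-2}|\nabla\omega|^2\dx\le cMR^{-1}\int f^k\dx .
\]
The identity
$\int f^{k+2}\dx=-\int u\cdot\nabla^\perp(\zeta^{k+2}\omega^{k+1})\dx$ and
Young's inequality then give
\begin{align*}
\int f^{k+2}\dx&\le cM^2\int\zeta^{k+2}\omega^{k-2}|\nabla\omega|^2\dx
+cM^2R^{-2}\int f^k\dx\\
&\le cM^3R^{-1}\int f^k\dx .
\end{align*}
By H\"older's inequality, $\int f^{k+2}\dx\le cR^{2+(3\beta-1)(k+2)/2}$. For
a large fixed $k$ this tends to zero as $R\to\infty$. So $\omega=0$, and $u$
is harmonic by (\ref{id}). Having sublinear growth, it is constant. \finish

\appendix
\section*{Appendix. Standard inequalities}
\setcounter{section}{1}
\setcounter{lemma}{0}

The first lemma is well known; we include its short proof.

\begin{lemma}\label{a1}
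Let $1<p<\infty$ and $V(a):=|a|^{(p-2)/2}a$. For matrices $a,b$ put
$N(a,b):=(|a|+|b|)^{p-2}|a-b|^2$, with $V(0):=0$ and $N(0,0):=0$. Then
\begin{align*}
|V(b)-V(a)|^2&\le c(p)\,N(a,b),\\
N(a,b)&\le c(p)\big[H(b)-H(a)-DH(a):(b-a)\big].
\end{align*}
\end{lemma}

\proofof{Lemma \ref{a1}}
By homogeneity we may assume $|a|+|b|=1$. If $|a-b|\le1/4$, the segment from
$a$ to $b$ lies in $\{1/4\le|z|\le1\}$. There $V$ is smooth and $D^2H$ is
uniformly positive definite, so Taylor's formula applies. On the compact set
where $|a-b|\ge1/4$, all three expressions are continuous, $N$ is positive,
and the bracket is positive by strict convexity. \finish

Korn's inequality (see \cite[Lemma 3.0.1]{fs}) is used only for $p>2$.

\begin{lemma}\label{a2}
For $1<s<\infty$ and $v\in C^1_0(\rz^2,\rz^2)$ we have
$\|\nabla v\|_s\le c(s)\|\eps(v)\|_s$.
\end{lemma}

\end{document}
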